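\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The rational Heun operator and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tsujimoto, Vinet and Zhedanov describing the second-order $q$-difference operators that add one pole to rational functions with poles on the Askey-Wilson grid. Once denominators are cleared, the image of $1/(x-y)$ under any second-order operator is quadratic in $y$. The raising property for all degrees then follows from its first three cases by interpolation, without computing the operator. The same quadratic yields the explicit coefficients, the link with the Ruijsenaars-van Diejen Hamiltonian and the classical operators behind the Wilson biorthogonal functions.
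\end{abstract}

\maketitle

\section{Introduction}

The Heun operator and its difference analogues can be recognized by a raising property: they are the second-order operators that increase the degree of polynomials by at most one (see \cite{BTVZ} for the Askey-Wilson grid). Tsujimoto, Vinet and Zhedanov \cite{TVZ} carried this idea over to rational functions. Their rational Heun operators take functions with simple poles at $x_0,\dots,x_n$ to functions with simple poles at $x_0,\dots,x_{n+1}$. The main theorem of \cite{TVZ} (Proposition 1 there, with the formulas surrounding it) determines these operators when the $x_n$ form an Askey-Wilson grid. It says that the conditions for $n=0,1,2$ imply all the others, that the action on simple fractions has four terms, and that the coefficients are governed by one polynomial of degree eight. This led to a connection with Takemura's degeneration $A^{(1)}$ \cite{Takemura} of the Ruijsenaars-van Diejen Hamiltonian, and with the biorthogonal functions of Wilson \cite{Wilson}.

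The proof in \cite{TVZ} first solves the three initial conditions for the coefficients of the operator. The resulting expression is then applied to $1/(x-x_n)$, and one has to check that the unwanted poles cancel and that the result vanishes at infinity. This check is left to the reader. The recent sequels \cite{TVZ_two,TVZ_lin}, which also treat two series of poles and the $q$-linear grid, follow the same plan. For these new cases they establish sufficiency by computing all the expansion coefficients in closed form.

We shall show that neither the solving nor the checking is needed. If the position $y$ of the pole is left free, the numerator of the image of $1/(x-y)$ is a quadratic polynomial in $y$. The three initial conditions say that three of its values are cubic polynomials in $x$. Hence all its values are, and this is the raising property.

The ingredients have a history. The one identity that we need on the grid is a restatement of the two relations invoked in the proof in \cite{TVZ}. The role of biquadratic curves in the action of first-order divided differences on simple fractions is known from the work of Spiridonov and Zhedanov \cite{SZ} and of Magnus (see \cite{Magnus}). Applying an operator of van Diejen type to a Cauchy kernel is standard in the theory of kernel functions \cite{KNS,RR}. What we add is the interpolation in $y$ for an operator that is not yet known.

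The paper is organized as follows. The raising property is proved in Section \ref{sec:raising}, and the coefficients of the operator are read off in Section \ref{sec:explicit}. These two sections contain the whole main theorem and use no outside result. The next two sections rederive its principal applications in \cite{TVZ}: the relation with $A^{(1)}$ in Section \ref{sec:RvD}, and the generalized eigenvalue problem for the Wilson functions in Section \ref{sec:classical}. Other pole configurations are discussed in Section \ref{sec:concluding}.

\section{The raising property}\label{sec:raising}

Let
\begin{equation}
W=A_1(z)T^++A_2(z)T^-+A_0(z)\cI,\qquad T^{\pm}f(z)=f(q^{\pm1}z), \label{W}
\end{equation}
where the $A_i$ are arbitrary meromorphic functions of $z\neq0$. We write
\begin{equation}
x=x(z)=z+z^{-1},\qquad x^{\pm}=x(q^{\pm1}z),\qquad x_n=x(\alpha q^n)\quad(n\in\mathbb Z).
\end{equation}
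The only assumption on the nonzero numbers $\alpha$ and $q$ is that the poles $x_0,x_1,x_2,\dots$ are distinct. In particular $q$ is not a root of unity, and $x,x^+,x^-$ are three different functions. Put
\begin{equation}
\chi_n=\frac1{x-x_n},\qquad \cR_n=\operatorname{span}\{\chi_0,\dots,\chi_n\}.
\end{equation}
Thus $\cR_n$ is the space of functions of type $[n/(n+1)]$, that is, of polynomials in $x$ of degree at most $n$ divided by $(x-x_0)\cdots(x-x_n)$. The problem is the following:

\smallskip
{\it Describe all rational Heun operators, i.e.\ all $W$ such that $W\cR_n\subset\cR_{n+1}$ for every $n\ge0$.}
\smallskip

We begin with two observations. First, the expression
\begin{equation}
(x^+-y)(x^--y)=x^2+y^2-(q+q^{-1})xy+(q-q^{-1})^2 \label{sym}
\end{equation}
is symmetric in $x$ and $y$. Taking $y=x(\alpha q^n)$ and exchanging the roles of $z$ and $\alpha q^n$, we get
\begin{equation}
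(x^+-x_n)(x^--x_n)=(x-x_{n-1})(x-x_{n+1}). \label{grid}
\end{equation}

Second, let $y$ be a constant and reduce $W\{1/(x-y)\}$ to a common denominator:
\begin{equation}
W\left\{\frac1{x-y}\right\}=\frac{A_1}{x^+-y}+\frac{A_2}{x^--y}+\frac{A_0}{x-y}
=\frac{P(y)}{(x-x_0)(x-y)(x^+-y)(x^--y)}. \label{P}
\end{equation}
(The factor $x-x_0$ is inserted for convenience.) The numerator $P(y)$ is a polynomial of degree at most two in $y$, whose coefficients are functions of $z$. By partial fractions in $y$, every such polynomial comes from exactly one operator $W$. In view of \eqref{grid}, its values on the grid are
\begin{equation}
P(x_n)=(x-x_0)(x-x_{n-1})(x-x_n)(x-x_{n+1})\,W\chi_n. \label{key}
\end{equation}

\begin{pr}\label{pr:main}
For any $r_1\in\cR_1$, $r_2\in\cR_2$, $r_3\in\cR_3$ there is a unique operator \eqref{W} with
\[
W\chi_0=r_1,\qquad W\chi_1=r_2,\qquad W\chi_2=r_3.
\]
It satisfies $W\cR_n\subset\cR_{n+1}$ for all $n\ge0$, and more precisely
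\begin{equation}
W\chi_n\in\operatorname{span}\{\chi_0,\chi_{n-1},\chi_n,\chi_{n+1}\},\qquad n\ge1. \label{four}
\end{equation}
\end{pr}

\begin{proof}
By \eqref{key}, prescribing $r_1,r_2,r_3$ amounts to prescribing the quadratic $P(y)$ at $y=x_0,x_1,x_2$. This has the unique solution
\begin{equation}
P(y)=\sum_{j=0}^{2}P(x_j)\prod_{\substack{0\le i\le2\\ i\ne j}}\frac{y-x_i}{x_j-x_i}. \label{Lagrange}
\end{equation}
For $n=0,1,2$, the quartic in \eqref{key} is divisible by $(x-x_0)\cdots(x-x_{n+1})$, so its product with $r_{n+1}$ is a polynomial in $x$ of degree at most three. By \eqref{Lagrange}, $P(y)$ is then such a polynomial for every constant $y$, and in particular for $y=x_n$. When $n\ge2$, the four linear factors in \eqref{key} are distinct, and partial fractions in $x$ give \eqref{four}. For $n=0,1$ there is nothing to prove.
\end{proof}

Every rational Heun operator arises in this way, since the three conditions are part of the definition. These operators therefore form a vector space of dimension $2+3+4=9$.

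\section{Explicit form of the rational Heun operator}\label{sec:explicit}

Let $W$ be a rational Heun operator. We have seen that its numerator is a polynomial $P(x,y)$ of degree at most three in $x$ and at most two in $y$. For $n=0$ and $n=1$, the quartic in \eqref{key} has factors that are not needed to clear the denominator of $W\chi_n$, namely $(x-x_0)(x-x_{-1})$ and $x-x_0$ respectively. Hence
\begin{equation}
P(x_0,x_0)=P(x_{-1},x_0)=P(x_0,x_1)=0. \label{zeros}
\end{equation}
These three zeros account for the shape of the coefficients found in \cite{TVZ}. We set $q=p^2$ and $s=p+p^{-1}$.

\begin{pr}\label{pr:explicit}
The rational Heun operators are exactly the operators \eqref{W} with
\begin{align}
A_1(z)&=A_2(z^{-1})=\frac{(qz-\alpha)\,Q(z)}{z^2(1-\alpha z)(1-z^2)(1-qz^2)}, \label{A1}\\
A_0(z)&=\alpha q(1+q)\eta_0\,(z^2+z^{-2})+\Big(\alpha q\eta_1+\frac{\eta_7}{\alpha q}\Big)x+c
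-\frac{q^2}{2}\left(\frac{Q(1/p)}{x-s}+\frac{Q(-1/p)}{x+s}\right), \label{A0}
\end{align}
where $c$ is any constant and $Q(z)=\sum_{j=0}^8\eta_jz^j$ is any polynomial with $\eta_8=\alpha^2q^3\eta_0$.
\end{pr}

\begin{proof}
Taking residues in $y$ in \eqref{P}, we find
\begin{equation}
A_1=\frac{P(x,x^+)}{(x-x_0)(x-x^+)(x^--x^+)},\qquad
A_0=\frac{P(x,x)}{(x-x_0)(x^+-x)(x^--x)}. \label{res}
\end{equation}
The coefficient $A_2$ is obtained from $A_1$ by exchanging $x^+$ and $x^-$, that is, by $z\to z^{-1}$.

The denominator of $A_1$ factorizes as
\[
\kappa\,z^{-3}(z-\alpha)(1-\alpha z)(1-z^2)(1-qz^2),\qquad \kappa=-\frac{(1-q)(1-q^2)}{\alpha q^2}.
\]
The numerator is a Laurent polynomial with powers from $z^{-5}$ to $z^5$, and by \eqref{zeros} it vanishes at $z=\alpha$ and $z=\alpha/q$. So we may write
\begin{equation}
P(x,x^+)=\kappa\,z^{-5}(z-\alpha)(qz-\alpha)\,Q(z),\qquad \deg Q\le8, \label{Q}
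\end{equation}
which gives \eqref{A1}. Only the monomial $x^3y^2$ of $P$ contributes to $z^{\pm5}$, so the coefficient of $z^5$ is $q^4$ times that of $z^{-5}$. This is the relation $\eta_8=\alpha^2q^3\eta_0$.

By \eqref{sym} we have $(x^+-x)(x^--x)=(p-p^{-1})^2(s^2-x^2)$. Since $P(x_0,x_0)=0$, it follows that $A_0$ is a polynomial of degree at most two in $x$, plus simple fractions at $x=\pm s$. At $z=\pm1/p$ we have $x=x^+=\pm s$ and $(z-\alpha)(qz-\alpha)=\alpha(x_0\mp s)$, so that \eqref{Q} becomes
\begin{equation}
\left.\frac{P(x,x)}{x-x_0}\right|_{x=\pm s}=\pm\,q^2s\,(p-p^{-1})^2\,Q(\pm1/p). \label{Pss}
\end{equation}
(If $x_0=\pm s$, this holds by continuity in $\alpha$, the nine coefficients of $r_1,r_2,r_3$ being kept fixed.) This gives the two fractions in \eqref{A0}.

To get the polynomial part, let $z\to0$. Equation \eqref{P} with $y=0$ shows that $A_0+A_1x/x^++A_2x/x^-$ stays bounded. Here $x/x^\pm=q^{\pm1}+O(z^2)$, and \eqref{A1} gives
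\begin{align*}
-qA_1&=\alpha q\eta_0z^{-2}+\big(\alpha q\eta_1-q(q-\alpha^2)\eta_0\big)z^{-1}+O(1),\\
-q^{-1}A_2&=\alpha q^2\eta_0z^{-2}+\big(\eta_7/(\alpha q)+q(q-\alpha^2)\eta_0\big)z^{-1}+O(1).
\end{align*}
The sum of these two lines is $A_0+O(1)$, which proves \eqref{A0}.

The operators \eqref{A1}--\eqref{A0} form a space of dimension at most nine. It contains the nine-dimensional space of rational Heun operators, so the two spaces coincide.
\end{proof}

\section{Relation with the Ruijsenaars-van Diejen operator}\label{sec:RvD}

Let $|q|<1$. We use the notation $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$. In Proposition \ref{pr:explicit}, choose
\[
Q(z)=\prod_{j=1}^8(1-p\,\varepsilon_j^2z),\qquad \alpha=p\,\varepsilon_1\cdots\varepsilon_8,\qquad c=0.
\]
In these variables Takemura's operator \cite[Proposition 2.1]{Takemura} is $A^{(1)}=U(z)T^++U(z^{-1})T^-+V(z)\cI$, where
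\begin{align*}
U(z)&=\frac{Q(z)}{(1-z^2)(1-qz^2)},\\
V(z)&=\frac p2\left(\frac{Q(1/p)}{s-x}+\frac{Q(-1/p)}{s+x}\right)
+\alpha x\sum_{j=1}^8(\varepsilon_j^2+\varepsilon_j^{-2})-\alpha s\,(z^2+z^{-2}).
\end{align*}
We have $\eta_0=1$, $\eta_1=-p\sum_j\varepsilon_j^2$ and $\eta_7=-p^5\alpha^2\sum_j\varepsilon_j^{-2}$. Hence $A_0$ and $-p^3V$ differ only in the sign of the fraction with pole at $x=s$. Moreover, the function $\Psi(z)=(\alpha z,\alpha/z,pz,p/z;q)_\infty$ is invariant under $z\to z^{-1}$ and satisfies
\[
\frac{\Psi(qz)}{\Psi(z)}=-\frac{qz-\alpha}{p^3z^2(1-\alpha z)}=-\frac{A_1(z)}{p^3U(z)}.
\]
We thus recover the relation of \cite{TVZ}:
\begin{equation}
A^{(1)}=-p^{-3}\,\Psi\,\hat W\,\Psi^{-1},\qquad \hat W=W+\frac{q^2Q(1/p)}{x-s}\,\cI. \label{Tak}
\end{equation}

The operator $\hat W$ raises two series of poles, $x_n$ and $y_n=x(pq^n)$, and this can also be seen from \eqref{P}. Assume that the points $x_n,y_n$ with $n\ge0$ are all distinct. Note that $y_{-1}=y_0=s$ and that \eqref{grid} holds equally for the $y_n$. The function $\hat W\chi_n$ has only one more possible pole than $W\chi_n$, a simple one at $y_0$. For the second series,
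\[
\hat W\left\{\frac1{x-y_n}\right\}
=\frac{P(x,y_n)}{(x-x_0)(x-y_{n-1})(x-y_n)(x-y_{n+1})}+\frac{q^2Q(1/p)}{(x-y_0)(x-y_n)}.
\]
For $n\ge1$ this is a sum of simple fractions at $x_0,y_0,y_{n-1},y_n,y_{n+1}$. For $n=0$ the double poles at $s$ cancel, by \eqref{Pss} and $s-y_1=-s(p-p^{-1})^2$. Only simple fractions at $x_0,y_0,y_1$ remain.

\section{Classical operators and Wilson functions}\label{sec:classical}

In this section the parameters are generic, and we put $b=\alpha q$, so that $x_1=x(b)$.

\subsection{Classical operators}
A rational Heun operator is called classical if no $W\chi_n$ has a pole at $x_1$. By \eqref{four}, it is enough to require this of $r_1,r_2,r_3$, so the classical operators form a space of dimension six. For such an operator, \eqref{key} shows that the quadratic $P(x_1,y)$ vanishes at $y=x_0,x_1,x_2$, and hence identically. By \eqref{Q} and \eqref{res}, both $Q$ and $A_0$ then vanish at $z=b^{\pm1}$. Write $qQ(z)=(z-b)(1-bz)Q_6(z)$. The constraint on $Q$ says that the coefficient of $z^6$ in $Q_6$ equals $b^2q\,Q_6(0)$.

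Since $W\chi_0$ is a multiple of $\chi_0$, the conjugated operator $\cW=(x-x_0)W(x-x_0)^{-1}$ preserves constants. Together with \eqref{A1}, this gives
\begin{equation}
\begin{gathered}
\cW=B(z)(T^+-\cI)+B(z^{-1})(T^--\cI)+B(b^{-1})\,\cI,\\
B(z)=\frac{x-x_0}{x^+-x_0}\,A_1(z)=\frac{(z-b/q)(z-b)\,Q_6(z)}{z^2(1-z^2)(1-qz^2)},
\end{gathered}\label{cl}
\end{equation}
where the constant is fixed by $A_0(b)=B(b)=0$. So $Q_6$ determines $W$, and by comparing dimensions we see that every $Q_6$ obeying the constraint occurs. By construction, $\cW$ takes functions of type $[k/k]$ with poles at $x_1,\dots,x_k$ to functions of type $[k/k]$ with poles at $x_2,\dots,x_{k+1}$.

\subsection{The two-diagonal basis}
Let $Q_6(z)=\prod_{j=1}^6(1-a_jz)$ with $a_1\cdots a_6=b^2q$, and put $a=a_1$. Following \cite{TVZ}, we introduce
\[
\omega_k=\frac{(az,a/z;q)_k}{(bz,b/z;q)_k},\qquad \omega_k^+=\frac{(az,a/z;q)_k}{(bqz,bq/z;q)_k}.
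\]
The action of $\cW$ on $\omega_k$ can be found by counting zeros, a device familiar from interpolation polynomials \cite{KS}. Let $k\ge1$. The function $\omega_k$ vanishes at $z=a,aq,\dots,aq^{k-1}$, and $B(1/a)=0$. Hence $\cW\omega_k$ vanishes at $z=a,aq,\dots,aq^{k-2}$. The functions of type $[k/k]$ with these $k-1$ zeros and with poles at $x_2,\dots,x_{k+1}$ form a plane, so
\begin{equation}
\cW\omega_k=\mu_k\omega_k^++\nu_k\omega_{k-1}^+. \label{two}
\end{equation}
After division by $\omega_k^+$, this reads
\[
F(z)+F(z^{-1})+A_0(z)\frac{(1-bq^kz)(1-bq^k/z)}{(1-bz)(1-b/z)}
=\mu_k+\nu_k\frac{(1-bq^kz)(1-bq^k/z)}{(1-aq^{k-1}z)(1-aq^{k-1}/z)},
\]
where
\[
F(z)=\frac{(1-aq^kz)(1-aq^{-1}/z)(1-bq^{k-1}/z)(1-bq^k/z)}{(1-aq^{k-1}/z)(1-z^2)(1-qz^2)}\prod_{j=2}^6(1-a_jz).
\]
Take the value at $z=1/(bq^k)$ and the residue at $z=aq^{k-1}$. In both cases only $F(z)$ contributes on the left. With $h=ab/q$, we obtain
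\begin{equation}
\mu_k=\frac{(1-b/a)(1-hq^k)}{q^k(1-hq^{2k})}\prod_{j=2}^6\Big(1-\frac{bq^k}{a_j}\Big),\qquad
\nu_k=\frac{(1-b/a)(1-q^{-k})}{1-hq^{2k}}\prod_{j=2}^6(1-aa_jq^{k-1}). \label{munu}
\end{equation}
These formulas also cover $k=0$, where they give $\mu_0=B(b^{-1})$ and $\nu_0=0$.

\subsection{The generalized eigenvalue problem}
Fix $b,a_1,\dots,a_4$, let $t^2=b^2q/(a_1a_2a_3a_4)$, and put $Q_4(z)=\prod_{j=1}^4(1-a_jz)$. Let $\cW_1$ and $\cW_2$ be the classical operators \eqref{cl} with $Q_6=(1+t^2z^2)Q_4$ and $Q_6=tz\,Q_4$ respectively. This is the splitting used in \cite{TVZ}. Since \eqref{cl} is linear in $Q_6$, the operator
\[
\cW=\cW_1-\lambda_n\cW_2,\qquad \lambda_n=x(bq^n/t),
\]
is the one of the previous subsection with $a_5=t^2/(bq^n)$ and $a_6=bq^n$. In particular $\mu_n=0$. By \eqref{two}, $\cW$ annihilates $R_n=\sum_{k=0}^nc_k\omega_k$ when $c_{k+1}/c_k=-\mu_k/\nu_{k+1}$. Inserting \eqref{munu}, we conclude that
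\begin{equation}
\cW_1R_n=\lambda_n\cW_2R_n,\qquad
R_n=\sum_{k=0}^n\frac{1-hq^{2k}}{1-h}\,\frac{(h,az,a/z;q)_k}{(q,b/z,bz;q)_k}\;q^k\prod_{j=2}^6\frac{(b/a_j;q)_k}{(aa_j;q)_k}.
\end{equation}
In the standard notation for very-well-poised ${}_{10}\Phi_9$ series,
\[
R_n={}_{10}W_9\big(ab/q;\,az,\,a/z,\,b/a_2,\,b/a_3,\,b/a_4,\,b^2q^n/t^2,\,q^{-n};\,q,q\big).
\]
Up to normalization, this is Wilson's biorthogonal function \cite{Wilson,Rosengren} with the six parameters $a_1,a_2,a_3,a_4,q/b,t^2/(bq)$, whose product is $q$.

\section{Concluding remarks}\label{sec:concluding}

The proof of Proposition \ref{pr:main} explains why three conditions are enough: an operator with three terms produces a numerator that is quadratic in the position of the pole. The grid enters only through \eqref{grid}, so the argument applies in other settings as well.

On the $q$-linear grid, where $x=z$ and $x_n=\alpha q^n$, the identity \eqref{grid} is obvious and Proposition \ref{pr:main} holds unchanged. After conjugation by $z-x_0$, it is the sufficiency statement of \cite[Section 3.2]{TVZ_lin}.

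For two disjoint Askey-Wilson series $x_n$ and $y_n$, the functions $r_1,r_2,r_3$ are allowed a further pole at $y_0$. One then replaces $x-x_0$ by $(x-x_0)(x-y_0)$ in \eqref{P}, and \eqref{Lagrange} shows that $P$ is a polynomial of degree at most four in $x$. For $n\ge2$, the images of $1/(x-x_n)$ and $1/(x-y_n)$ are therefore sums of five simple fractions. The cases $n=0,1$ are among the conditions imposed in \cite{TVZ_two}, so this proves the sufficiency statement of Section 5.3 there.

Finally, let $x=\wp(u)$, $x^\pm=\wp(u\pm\delta)$ and $x_n=\wp(u_0+n\delta)$, with $u_0$ and $\delta$ generic. By the addition theorem, $(x-\wp(\delta))^2(x^+-y)(x^--y)$ is symmetric in $x$ and $y$. If the factor $(x-\wp(\delta))^2$ is included in the denominator of \eqref{P}, then \eqref{key} holds up to a nonzero constant depending on $n$. Proposition \ref{pr:main} is thus valid on these elliptic grids too.

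\end{document}
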